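# Optimal Cost-Oblivious Reallocation for Total Completion Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Planners add jobs to a schedule and cancel jobs from it. If start times are irrevocable, the sum of completion times cannot be kept within a constant factor of optimal. A *reallocating scheduler* may move a job of length $w$ at a subadditive cost $f(w)$. The best known such scheduler, from 2015, maintains a constant approximation while paying $O(\log^3\log\Delta)$ times the cost of allocating the jobs, where $\Delta$ is the largest job length.

This paper shows that the optimal overhead is $\Theta(\log^*\Delta)$. For every fixed $\epsilon>0$ and any number of identical servers, we give a deterministic scheduler that keeps the sum of completion times within a factor $1+\epsilon$ of optimal with overhead $O(\log^*\Delta)$. A matching lower bound holds for every constant approximation ratio, even offline and without deletions. The scheduler is *cost oblivious*: it never consults $f$. Nevertheless, its overhead is optimal up to a constant factor for each individual monotone subadditive $f$.

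## 1. Introduction

A planner must tell each job where and when it will run, although bookings and cancellations keep arriving. A standard measure of such a plan is the **total completion time**, the sum of the times at which the jobs finish. For a fixed set of jobs, it is minimized by running the shortest jobs first [6, 14].

That rule is brittle, because one new short job can change every start time. The opposite policy, which never changes a start time, was studied by Fiat and Woeginger [9]. Under that policy, no algorithm is even $O(\log n)$-competitive on $n$ jobs.

**Reallocating schedulers.** Bender, Farach-Colton, Fekete, Fineman, and Gilbert [2] introduced the middle ground, in which jobs may be moved at a cost. Their scheduler maintains a constant approximation on $p$ servers, and a $(1+\epsilon)$-approximation on one server. Its reallocation cost is $O(\log^3\log\Delta)$ times the allocation cost. To our knowledge, this bound has not been improved, and no superconstant lower bound was known. This paper closes the gap.

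**Cost-oblivious scheduling.** The price of moving a job may be a flat fee, may be proportional to its length, or may lie in between. In earlier work on storage reallocation [1], the same authors showed how to handle all these prices at once. They group objects into size classes, give each class a buffer proportional to its volume, and let an update pay only for moving objects of about its own size or larger. Under a subadditive cost, those objects are the cheapest to move per unit of volume.

We apply this idea to total completion time, where the order of the jobs matters. The new ingredient is a second classification: we group the size classes themselves by their volume. Only a few classes in each group need to be in sorted order.

**Formalization.** There are $p$ identical servers and an online sequence of requests. Each request inserts a job with an integer length in $[1,\Delta]$ or deletes an active job. After each request, the scheduler gives every active job a server and a nonnegative start time, so that jobs on the same server do not overlap. We write $C_j$ for the completion time of job $j$, and $\mathrm{OPT}$ for the least possible value of $\sum_j C_j$ for the active jobs. The **volume** of a set of jobs is its total length.

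The schedule is a plan, so no job is executed between requests. We use real start times. Rounding them down gives an integral schedule with no extra moves and no larger completion times.

Allocating a length-$w$ job costs $f(w)$, and so does changing its server or start time. The function $f$ is positive, nondecreasing, and **subadditive**, meaning that $f(x+y)\le f(x)+f(y)$. A scheduler is **$(\alpha,\beta)$-competitive** for $f$ if, after every request,

1. $\sum_j C_j\le\alpha\cdot\mathrm{OPT}$, and
2. the reallocation cost so far is at most $\beta$ times the allocation cost so far.

Each job is deleted at most once. To obtain overhead $O(\beta)$, it therefore suffices to charge $O(\beta f(w))$ to every insertion or deletion of length $w$. A scheduler is **cost oblivious** if its behavior does not depend on $f$.

Our bounds depend on one parameter of $f$. Let $g(w)=\min_{1\le z\le w}f(z)/z$, with $z$ ranging over integers. This function is nonincreasing. Since $f(w)\le\lceil w/z\rceil f(z)$ for $z\le w$, we have

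$$g(w)\le f(w)/w\le 2g(w). \tag{1}$$

The **linear range** of $f$ is

$$R=\max\{\,y/x \;:\; 1\le x\le y\le\Delta \text{ integers},\ g(y)\ge g(x)/2\,\}.$$

It measures the widest range of lengths over which $f$ is nearly linear. Always $R\le\Delta$, with equality for $f(w)=w$. If $f$ is *strongly subadditive*, meaning that $f(2w)\le(2-\gamma)f(w)$ for a constant $\gamma>0$, then $R=O(1)$.

**Results.** Let $0<\epsilon\le1/2$. Logarithms are base two.

- We give a deterministic cost-oblivious scheduler for $p$ servers that is $\bigl(1+\epsilon,\ O(\epsilon^{-12}+\epsilon^{-7}\log^*R)\bigr)$-competitive for every $f$ (Theorem 3.1). For fixed $\epsilon$, this improves the overhead of [2] from $O(\log^3\log\Delta)$ to $O(\log^*\Delta)$. It improves the ratio on $p$ servers from a constant to $1+\epsilon$, and it retains their constant overhead for strongly subadditive costs.

- For every $f$ and $p$, any scheduler with ratio $\alpha$ has overhead at least $(\log^*R-\log^*\alpha-O(1))/16$ (Theorem 3.6). This holds even if the scheduler knows $f$ and the whole request sequence.

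- As a corollary of the construction, we maintain a $(1+\epsilon)$-approximation to the total *weighted* completion time on one server under linear costs (Theorem 2.7). For fixed $\epsilon$, the overhead is $O(\log^*n)$, where $n$ is the largest number of active jobs. This is also optimal.

Thus, for every fixed ratio greater than one and every $f$, the optimal worst-case ratio of total cost to allocation cost is $\Theta(1+\log^*R)$. The upper bounds are amortized, and we have not optimized the powers of $1/\epsilon$. Our schedules contain idle time, and we do not claim a near-optimal makespan.

**Related work.**

*Storage reallocation.* The payloads, buffers, and flushes below are adapted from [1], as is the rule that shorter jobs pay for longer ones. For linear costs, the dependence of storage reallocation on $\epsilon$ has since been improved by Kuszmaul [12], Farach-Colton et al. [8], and Jin [11]. That problem places no constraint on the order of the objects.

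*Sparse tables.* The scheduler of [2] keeps all size classes sorted in a $k$-cursor sparse table, whose $O(\log^3k)$ update cost accounts for its overhead. General sparse tables [10] face a deterministic $\Omega(\log^2n)$ lower bound in linear space [5]. We avoid such tables by leaving most classes unsorted.

*Scheduling with migration.* Sanders, Sivadasan, and Skutella [13] introduced the migration factor, a per-request bound for $f(w)=w$. For total completion time under insertions, Epstein and Levin [7] maintain an optimal *assignment* of jobs to identical servers with migration factor one. Changes of start time are free in that result, whereas here they are the main expense.

*Borrowed techniques.* Displacing one object per class appears in [4]. Thresholds that grow like a tower are used in [3] to schedule unit jobs with time windows. Balancing each class of jobs over the servers is used in [2, 3].

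## 2. Completion-Time Minimization on One Server

This section gives a one-server scheduler that is near optimal up to an additive term, which Section 3 removes. Throughout, $\eta$ is a power of two smaller than a suitable absolute constant. All constants in $O(\cdot)$ are absolute, and $V$ is the volume of the active jobs.

**Theorem 2.1.** *There is a deterministic cost-oblivious scheduler for one server that maintains*

$$\sum_jC_j\le(1+O(\eta))\,\mathrm{OPT}+2V/\eta .$$

*The amortized cost of a length-$w$ request is $O\bigl(f(w)(\eta^{-6}+\eta^{-1}\log^*R)\bigr)$.*

**Intuition and special cases.** Suppose first that all size classes have the same volume, and that lengths double from one class to the next. The $q$th class then has about $2^{-q}$ times as many jobs as the first. We can afford to finish it a factor $2^{q/2}$ later than the first class. Hence all classes with ranks between $a$ and $2^{\Theta(a)}$ can share one unordered block.

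This gives $O(\log^*\Delta)$ blocks, and a new class pushes at most one class across each block boundary. For $f(w)=w$, the overhead is $O(\log^*\Delta)$. For $f(w)=1$, it is constant, because the displaced classes contain geometrically fewer jobs.

In general, the classes have different volumes, and a class of small volume cannot pay for moving a class of large volume. We therefore run a separate cascade for each power-of-two volume. Only the first few classes of each volume affect the objective, and we keep these in sorted order. They are so few that each can reserve room in advance for all sorted classes of much smaller volume, and then ignore their updates.

**Overview and invariants.** Let $s_i=(1+\eta)^i$. **Class** $i\ge0$ consists of the jobs with lengths in $[s_i,s_{i+1})$, and $V_i$ denotes its active volume.

Each nonempty class is stored in a **segment**. When the segment is built, it consists of a **payload** of length $v=V_i$, holding the jobs back to back, followed by an empty **buffer** of length $\eta v$. Its length $U_i=(1+\eta)v$ stays fixed until it is rebuilt. It will absorb requests of total length at most $\eta v$, so

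$$V_i\le U_i\le(1+3\eta)V_i. \tag{2}$$

The **level** of a segment is the integer $r\ge1$ with $2^{r-1}<U_i\le2^r$. The segments of each level are given **ranks** $1,2,\dots$ in increasing order of class. Define thresholds

$$a_0=\eta^{-2},\qquad a_{t+1}=2^{\eta a_t/8}.$$

These are powers of two, and $\eta a_t\ge\sqrt{a_t}$. For small enough $\eta$, it follows that

$$a_1\ge8\eta^{-8},\qquad a_{t+1}\ge64a_t^2,\qquad a_{t+2}\ge2^{a_t},\qquad (1+\eta)^{a_t}\ge a_{t+1}^8. \tag{3}$$

The last inequality uses $1+\eta\ge2^\eta$.

A segment of rank at most $a_0$ is in **tier** $0$ and is called **sorted**. A segment with rank in $(a_{t-1},a_t]$, for $t\ge1$, is in tier $t$ and is called **parked**.

*Space for parked segments.* For each $\ell\ge0$, reserve the **lot**

$$Z_\ell=[\,(1+3\eta)2^\ell,\ (1+4\eta)2^\ell\,).$$

Divide $Z_\ell$ into disjoint pieces, with two pieces of length $2^{-t-1}\eta2^\ell$ for each index $t\ge1$. Tier $t$ of level $r$ owns two of these pieces:

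- Its **near bay** is the first piece of index $t$ in the lot with $2^\ell=2^ra_t^2$.
- Its **far bay** is the second piece of index $t$ in the lot with $2^\ell=2^ra_t^3$.

No piece has two owners. Since $a_t\ge2^{t+1}/\eta$, each bay has room for $a_t$ **slots** of length $2^r$. One bay per tier would suffice in this section. The choice between two is used in Section 3.1.

*Space for sorted segments.* Let $\delta=\eta^3/10$. A sorted segment $i$ has the **virtual start**

$$A_i=\frac{s_{i+1}}{\eta}+\eta U_i+(1+\eta)\sum_{\substack{k<i\text{ sorted}\\ U_k\ge\delta U_i}}U_k. \tag{4}$$

The virtual start of one of its jobs is $A_i$ plus the offset of the job in the segment.

**Invariant 2.2.** *After every request:*

1. *Each parked segment occupies its own slot in one of the two bays of its tier and level.*
2. *A job of a sorted segment with virtual start $x\in[2^\ell,2^{\ell+1})$ starts at time $x+4\eta2^\ell$.*

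**Inserting and deleting.** A length-$w$ request consumes the next $w$ units of the buffer of its class. An inserted job is placed in those units. A deleted job leaves a hole, and the $w$ units remain unused. No other job moves.

If fewer than $w$ units remain, or if the class has no segment, we update the set of active jobs and flush the class.

**Buffer flush.** A flush of class $i$ has two **steps**:

1. Remove the old segment, if there is one.
2. If the class is nonempty, build and add a new segment.

After each step, we recompute ranks and tiers. Segments that leave a tier release their slots. Then each segment entering a tier $t\ge1$ takes a free slot in either bay of that tier. Both bays have room, because the tier contains at most $a_t$ segments. Other parked segments stay where they are. Finally, sorted segments are placed according to (4).

**Analysis.** Theorem 2.1 follows from the next four lemmas. The first shows that the schedule is feasible, the next two bound its objective, and the last bounds the reallocation cost. All four hold for any choice of bays.

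We use an elementary identity. If a set of jobs of volume $H$ runs back to back from time zero, in any order, then

$$\sum_j w_jC_j=\tfrac12\Bigl(H^2+\sum_jw_j^2\Bigr). \tag{5}$$

In particular, this set has $\sum_jw_jC_j\ge H^2/2$ in every one-server schedule.

**Lemma 2.3.** *For every $y$, the sorted segments of length at most $y$ have total length at most $4a_0y$. The schedule is feasible, and jobs of sorted segments avoid all lots. These jobs finish by time $(1+10\eta)V+2w_{\max}/\eta$, where $w_{\max}$ is the largest active length.*

*Proof.* A segment of length at most $y$ has a level $r$ with $2^r<2y$. Each level has at most $a_0$ sorted segments. Summing the geometric series proves the first claim.

Let $T_i=(1+\eta)\sum_{k<i\text{ sorted}}U_k$. By the first claim, the terms of $T_i$ that are omitted from (4) sum to at most $(1+\eta)4a_0\delta U_i\le\eta U_i$. So the virtual interval of segment $i$ lies inside

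$$[\,s_{i+1}/\eta+T_i,\ \ s_{i+1}/\eta+T_i+(1+\eta)U_i\,). \tag{6}$$

These intervals are pairwise disjoint, because $s_i$ is increasing.

Consider a job of segment $i$ with virtual start $x\in[2^\ell,2^{\ell+1})$. Its length is less than $s_{i+1}\le\eta x<\eta2^{\ell+1}$. It therefore runs inside $[(1+4\eta)2^\ell,(1+3\eta)2^{\ell+1})$, which is the gap between $Z_\ell$ and $Z_{\ell+1}$. All jobs in this gap are shifted by the same amount, so they remain disjoint. Parked segments occupy disjoint slots inside the lots. Thus the schedule is feasible.

By (2) and (6), every virtual completion time is at most $(1+\eta)w_{\max}/\eta+(1+5\eta)V$. An actual completion time is at most $1+4\eta$ times the virtual one, which gives the last claim. ∎

**Lemma 2.4.** *The completion times of the jobs in parked segments sum to at most $\mathrm{OPT}/a_1$.*

*Proof.* For a nonempty level $r$, let $i_r$ be the class of rank one, and put $\Lambda_r=4^r/s_{i_r}$. By (2), this class has volume at least $2^{r-2}$. By (5), its contribution to the objective of any schedule is at least

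$$\frac{4^{r-2}}{2s_{i_r+1}}\ge\frac{\Lambda_r}{64}.$$

Different levels give different classes, so $\sum_r\Lambda_r\le64\,\mathrm{OPT}$.

A segment in tier $t\ge1$ of level $r$ has class at least $i_r+a_{t-1}$. By (3), it contains at most $2^r/(s_{i_r}a_t^8)$ jobs. Each of them finishes by time $2\cdot2^ra_t^3$, and the tier has at most $a_t$ segments. The tier therefore contributes at most $2\Lambda_ra_t^{-4}$. Summing over $t$ and $r$ gives at most $256\,\mathrm{OPT}/a_1^4\le\mathrm{OPT}/a_1$. ∎

**Lemma 2.5.** *The completion times of the jobs in sorted segments sum to at most $(1+O(\eta))\,\mathrm{OPT}+2V/\eta$.*

*Proof.* Let $P_i=\sum_{k<i}V_k$, and define

$$M_i=P_iV_i+\tfrac12\Bigl(V_i^2+\sum_{j\in\text{class }i}w_j^2\Bigr).$$

The shortest-first schedule is optimal and runs class $i$ during $[P_i,P_i+V_i)$. By (5), the sum of $w_jC_j$ over the class equals $M_i$ in that schedule. Hence

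$$\mathrm{OPT}\ge\sum_iM_i/s_{i+1}. \tag{7}$$

Now take a job $j$ in a sorted segment $i$. Let $c_j$ be the volume of the active jobs in this segment up to and including $j$. The segment contains $U_i-V_i\le3\eta V_i$ empty space. By (2) and (4), the virtual completion time of $j$ is at most $s_{i+1}/\eta+D_j$, where

$$D_j=(1+5\eta)P_i+5\eta V_i+c_j.$$

Applying (5) to the numbers $c_j$ gives

$$\sum_{j\in\text{class }i}w_jD_j=M_i+5\eta P_iV_i+5\eta V_i^2\le(1+10\eta)M_i.$$

Every job in the class has $w_j\ge s_i$. So the virtual completion times of the class sum to at most

$$(1+\eta)V_i/\eta+(1+10\eta)M_i/s_i.$$

Multiply by $1+4\eta$, sum over the sorted classes, and apply (7). ∎

**Lemma 2.6.** *The amortized cost of a length-$w$ request is $O\bigl(f(w)(\eta^{-6}+\eta^{-1}\log^*R)\bigr)$.*

*Proof.* For a class $i$ that contains an integer length, let $g_i=g(\lceil s_i\rceil)$. A length-$w$ job in class $i$ has $f(w)\ge f(\lceil s_i\rceil)\ge wg_i/2$. By (1), a length-$w$ job in class $i$ or any later class has $f(w)\le2wg_i$.

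Consider one step that adds or removes a segment of class $i$, length $U$, and level $r$. Ranks change only within level $r$, only for classes after $i$, and only by one. So for each $t\ge0$, at most one segment **crosses** the boundary between tiers $t$ and $t+1$. Each crossing segment has a class after $i$ and has length less than $2U$. Three kinds of segments move.

*The segment itself.* Placing its jobs costs at most $2g_iU$.

*Segments that stay sorted.* Suppose that $A_k$ changes. Then the sum in (4) has gained or lost either segment $i$ or the segment crossing boundary $0$. It follows that $k>i$ and $U_k<2U/\delta$. By Lemma 2.3, these segments have total length at most $8a_0U/\delta$. Moving them costs $O(\eta^{-5}g_iU)$.

*Crossing segments.* The crossed boundaries form an interval of values of $t$. Let $k_t$ be the class that crosses boundary $t$. Before the step, its rank is $a_t$ if the step adds a segment, and $a_t+1$ if the step removes one. For consecutive crossed boundaries, we therefore have

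$$k_{t+1}-k_t\ge a_{t+1}-a_t\ge a_t+1.$$

Both classes are nonempty, so $\lceil s_{k_t}\rceil<s_{k_t+1}$ and $\lceil s_{k_{t+1}}\rceil\le\Delta$. By (3),

$$\lceil s_{k_{t+1}}\rceil\big/\lceil s_{k_t}\rceil>(1+\eta)^{a_t}\ge a_{t+1}.$$

Whenever $a_{t+1}\ge R$, the definition of $R$ now gives $g_{k_{t+1}}<g_{k_t}/2$. By (3), only $O(\log^*R)$ thresholds are smaller than $R$. Every $g_{k_t}$ is at most $g_i$, so $\sum_tg_{k_t}=O((1+\log^*R)g_i)$. Moving the crossing segments costs at most $4U$ times this sum.

The step thus costs $O\bigl(g_iU(\eta^{-5}+\log^*R)\bigr)$.

It remains to pay for a flush. Let $Q$ be the total length of the requests to class $i$ since its previous flush, including the current request. Let $v$ be the length of the old payload, with $v=0$ if there is none. The buffer overflowed, so $Q>\eta v$. The new payload has length at most $v+Q$. Hence both steps have $U\le4Q/\eta$.

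The values $f(w)$ of these requests sum to at least $g_iQ/2$. Charging each request $O(\eta^{-6}+\eta^{-1}\log^*R)$ times its value pays for the flush, and no request is charged twice. ∎

### Corollary: Weighted Jobs

Suppose that job $j$ also has a weight $u_j>0$, and that the objective is $\sum_ju_jC_j$. The optimal order is by nondecreasing $w_j/u_j$ [14]. The construction carries over for linear costs, with no additive term.

**Theorem 2.7.** *For $f(w)=w$, there is a deterministic one-server scheduler for total weighted completion time that is $\bigl(1+\epsilon,\ O(\epsilon^{-6}+\epsilon^{-1}\log^*n)\bigr)$-competitive, where $n$ is the largest number of active jobs.*

*Proof.* Let class $i\in\mathbb Z$ consist of the jobs with $w_j/u_j\in[s_i,s_{i+1})$. Segments, flushes, levels, and tiers are as before, and parked segments use near bays. The lots keep their lengths and internal divisions, but they are now movable.

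Form a list of **items** as follows. Start with the sorted segments in order of class. Insert lot $Z_\ell$ just before the first sorted segment of length at least $2^\ell$, or at the end if there is none. Lots inserted at the same place appear in increasing order of $\ell$. An item $z$ of length $U_z$ starts at the actual time

$$\eta U_z+(1+\eta)\sum_{z'\text{ before }z,\ U_{z'}\ge\delta U_z}U_{z'}.$$

Items of length at most $y$ have total length at most $4a_0y+2y\le5a_0y$. Since $(1+\eta)5a_0\delta\le\eta$, the argument for (6) still applies. Item $z$ lies inside $[T_z,T_z+(1+\eta)U_z)$, where $T_z$ is $1+\eta$ times the total length of its predecessors. So the schedule is feasible.

*Parked segments.* Lot $Z_\ell$ and all its predecessors have length at most $2^\ell$, so this lot ends by time $10a_02^\ell$. Jobs in tier $t$ of level $r$ therefore finish by $10a_02^ra_t^2\le2\cdot2^ra_t^3$. We have $w_j/s_{i+1}<u_j\le w_j/s_i$ in class $i$. The proof of Lemma 2.4 thus applies with total weight in place of the number of jobs.

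*Sorted segments.* Each lot before segment $i$ satisfies $2^\ell\le\max_{k\le i}U_k\le2(P_i+V_i)$. These lots have total length at most $4\eta(P_i+V_i)$. A job $j$ of the segment therefore has

$$C_j\le(1+O(\eta))P_i+O(\eta)V_i+c_j.$$

As in Lemma 2.5, the class contributes at most $(1+O(\eta))M_i/s_i$. Inequality (7) still holds, so the whole objective is at most $(1+O(\eta))\,\mathrm{OPT}$.

*Reallocation cost.* Consider a step on a segment of length $U$. Only segments shorter than $2U$ enter or leave the list. A lot longer than $2U$ is positioned by a segment longer than $2U$, or is at the end. Thus the sublist of items longer than $2U$ does not change, and no item longer than $2U/\delta$ moves. The items that do move have total length $O(\eta^{-5}U)$.

In addition, at most $O(\log^*n)$ segments cross tier boundaries, and each is shorter than $2U$. As before, the step is paid for by requests of total length $Q\ge\eta U/4$. Choosing $\eta=\Theta(\epsilon)$ small enough completes the proof. ∎

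For fixed $\epsilon$, this overhead is optimal: use unit weights and $p=1$ in the proof of Theorem 3.6.

With weights, the assumption on $f$ cannot simply be dropped. Take $n\ge11$ jobs of length and weight one, and repeatedly insert and delete a job of length $n$ and weight $n^3$. In a $1.1$-approximate schedule without that job, at least $0.4n$ unit jobs finish by time $n$. When the heavy job is present, it must finish by time $1.2n$, so at most $0.2n$ unit jobs finish by time $n$. For $f(w)=1$, each such request therefore costs $\Omega(n)$.

## 3. Completion-Time Minimization in the General Setting

We return to unweighted jobs and arbitrary subadditive costs. This section removes the additive term from Theorem 2.1, extends the scheduler to $p$ servers, and proves the matching lower bound.

**Theorem 3.1.** *For every $0<\epsilon\le1/2$ and every $p\ge1$, there is a deterministic cost-oblivious scheduler that is*

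$$\bigl(1+\epsilon,\ O(\epsilon^{-12}+\epsilon^{-7}\log^*R)\bigr)\text{-competitive}$$

*for every nondecreasing subadditive cost function. It need not know $\Delta$.*

### 3.1 Removing the Additive Term

Call the scheduler of Section 2 the **core**. Its additive term matters only when a few jobs make up much of the volume. We schedule those jobs separately.

They must be allowed to cover lots. However, short jobs that are already parked there are too expensive to evict, and new short jobs cannot pay to move a long one. The second bay of each tier resolves this conflict.

**Modifications to the algorithm.** Divide the requests into **epochs**. Let $V_0$ be the active volume at the start of an epoch, and let $\theta=\eta^4V_0$. Jobs longer than $\theta$ are **long**, and there are fewer than $\eta^{-4}$ of them. The other jobs are **short** and are stored in the core.

The epoch ends with the first request that brings the total length of its requests above $\theta$. All its earlier requests concern short jobs and are passed to the core. To process the last request, we update the active set and compute the new $V_0$ and $\theta$. We then insert and delete jobs in the core, using arbitrary bays, so that it holds exactly the jobs that are now short. The next epoch begins at that point.

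Suppose that $V_0>0$, since otherwise there is nothing to place. Let $S_0$ be the volume of the short jobs at the start of the epoch, and define

$$X=(1+10\eta)(S_0+\theta)+2\theta/\eta,\qquad W=[X,X+V_0).$$

By Lemma 2.3, the core's sorted jobs finish by time $X$ throughout the epoch. Also, $2\eta^3V_0\le X\le2V_0$.

The endpoints of $W$ have ratio at most $1+\eta^{-3}/2\le a_1/2$. A near bay ends before $2\cdot2^ra_t^2$, and the corresponding far bay starts after $2^ra_t^3$. So $W$ meets at most one of the two. During the epoch, every segment that needs a slot takes one in a bay disjoint from $W$.

Call $W$ **blocked** if it meets an occupied slot, and **free** otherwise. Within an epoch, $W$ can change from blocked to free, but never back. The long jobs run back to back, shortest first:

1. If $W$ is free, they start at $X$.
2. If $W$ is blocked, they start at $3\cdot2^{\ell-1}$, where $2^\ell$ is the least power of two that is at least $2V_0$.

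In the second case, they fit inside $[3\cdot2^{\ell-1},2^{\ell+1})$. This interval lies after $X$, meets no lot, and ends before $8V_0$. The schedule is therefore feasible in both cases.

**Analysis.** We bound the objective first and then the cost.

**Lemma 3.2.** *The modified scheduler maintains $\sum_jC_j\le(1+O(\eta))\,\mathrm{OPT}$.*

*Proof.* Let $S$ be the current short volume, and let $m$ be the number of long jobs. For a long job $j$, let $c_j$ be the volume of the long jobs up to and including $j$. Then

$$\mathrm{OPT}=\mathrm{OPT}_{\rm short}+mS+\sum_{j\text{ long}}c_j.$$

We have three lower bounds:

$$\mathrm{OPT}\ge V\ge\frac{\theta}{2\eta^4},\qquad \mathrm{OPT}\ge\frac{S^2}{2\theta},\qquad \mathrm{OPT}\ge\frac{m^2\theta}{2}.$$

The first uses $V\ge V_0-\theta$, the second follows from (5), and the third counts only long jobs. Taking the geometric mean of the first with each of the others gives

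$$S\le2\eta^2\,\mathrm{OPT},\qquad m\theta\le2\eta^2\,\mathrm{OPT}. \tag{8}$$

By Theorem 2.1 and (8), the short jobs contribute at most $(1+O(\eta))\mathrm{OPT}_{\rm short}+4\eta\,\mathrm{OPT}$. For the long jobs, there are two cases.

*Case 1: $W$ is free.* Since $S_0\le S+\theta$, we have $X-S\le10\eta S+3\theta/\eta$. The long jobs exceed their contribution to $\mathrm{OPT}$ by

$$m(X-S)\le10\eta mS+3m\theta/\eta\le16\eta\,\mathrm{OPT}.$$

*Case 2: $W$ is blocked.* Some occupied slot meets $W$. The endpoints of its lot differ by a factor less than two, so a parked job finishes after $X/2\ge\eta^3V_0$. Lemma 2.4 then implies $\eta^3V_0\le\mathrm{OPT}/a_1$. By (3), the entire contribution of the long jobs is at most

$$8mV_0\le8\eta^{-7}\,\mathrm{OPT}/a_1\le\eta\,\mathrm{OPT}.\qquad∎$$

**Lemma 3.3.** *In the modified scheduler, the amortized cost of a length-$w$ request is $O\bigl(f(w)(\eta^{-10}+\eta^{-5}\log^*R)\bigr)$.*

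*Proof.* Consider the end of an epoch whose requests have total length $Q>\eta^4V_0$. Let $J$ be the set of jobs that are long in this epoch or in the next. Then $|J|\le2\eta^{-4}$, and $J$ has volume at most $2V_0+Q\le3\eta^{-4}Q$. Subadditivity gives $f(w)\le(w/Q+1)f(Q)$, so

$$\sum_{j\in J}f(w_j)\le5\eta^{-4}f(Q).$$

Moreover, $f(Q)$ is at most the sum of the values $f(w)$ of the epoch's requests.

Apart from the request that ends the epoch, the change of epoch issues core requests only for jobs in $J$, at most one each. The total value of all core requests is therefore $O(\eta^{-4})$ times that of the original requests. Lemma 2.6 bounds the moves made by the core.

The remaining moves place a formerly long job into the core, or place the long jobs of the next epoch. The latter happens at most twice in that epoch. These moves cost at most $2\sum_{j\in J}f(w_j)$, and we charge them to the epoch that has just ended. ∎

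### 3.2 Scheduling on Multiple Servers

Each server runs its own copy of the scheduler from Section 3.1. It remains to assign the jobs to servers. Balancing every class separately causes an error that depends only on the largest length involved. We make this error negligible by assigning the longest jobs optimally.

**Modifications to the algorithm.** Let $K=\eta^{-2}$. Order the active jobs from longest to shortest, breaking ties by name. The first $Kp$ positions form $K$ **rows** of $p$ consecutive positions each. All remaining jobs form the **bulk**.

**Invariant 3.4.**

1. *No two jobs in the same row share a server.*
2. *For each class, the numbers of its bulk jobs on any two servers differ by at most one.*

A job inserted into a full row takes the server of that row's last job. The displaced job enters the next row in the same way, or enters the bulk if there is no next row. A job entering a row that is not full takes a server unused by that row. A job entering the bulk goes to a server with the fewest bulk jobs of its class.

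When a job leaves a row, the first job after that row, if any, is promoted and takes the vacated server. This continues through the rows. When a job leaves the bulk, we restore the balance of its class, if necessary, by moving one job of that class from a fullest server to the vacated one.

A length-$w$ request thus changes the server of at most $K+1$ jobs. Each of them has length at most $2w$, and hence cost at most $2f(w)$.

**Analysis.** Let $\Phi$ be the total completion time that results if each server runs its assigned jobs shortest first.

**Lemma 3.5.** *Invariant 3.4 implies $\Phi\le(1+O(\eta))\,\mathrm{OPT}$.*

*Proof.* A job that is the $q$th longest on its server contributes $q$ times its length to $\Phi$. Each multiplier $q$ is available at most $p$ times. So an optimal assignment gives the $k$th longest job overall the multiplier $\lceil k/p\rceil$.

Our assignment gives these multipliers to all jobs in the rows. If the bulk is empty, it is optimal. Otherwise every server has exactly $K$ row jobs, and

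$$\Phi-\mathrm{OPT}=\Phi_{\rm bulk}-\mathrm{OPT}_{\rm bulk},$$

where the right-hand side treats the bulk as an instance on its own.

Round each bulk length in class $i$ down to $s_i$. Let $N_\mu$ be the vector of class counts on server $\mu$, and let $N=\sum_\mu N_\mu$. The rounded objective is

$$\tfrac12\sum_is_iN(i)+\tfrac12\sum_\mu\Psi(N_\mu),$$

where

$$\Psi(x)=\sum_{i,k}s_{\min(i,k)}\,x(i)\,x(k)=\int_0^\infty\Bigl(\sum_{i:\,s_i>z}x(i)\Bigr)^2dz\ \ge0.$$

Write $N_\mu=N/p+e_\mu$. Since $\sum_\mu e_\mu=0$, the rounded objective equals $B+\frac12\sum_\mu\Psi(e_\mu)$, where $B$ does not depend on the assignment. Because $\Psi\ge0$, we have $B\le\mathrm{OPT}_{\rm bulk}$.

Let $w^*$ be the largest bulk length, and let $i^*$ be its class. In our assignment, the entries of $e_\mu$ lie in $[-1,1]$ and vanish beyond class $i^*$. Hence

$$\Psi(e_\mu)\le2\sum_{k\le i^*}\sum_{i\le k}s_i\le4w^*/\eta^2.$$

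Undoing the rounding gives

$$\Phi_{\rm bulk}\le(1+\eta)\bigl(\mathrm{OPT}_{\rm bulk}+2pw^*/\eta^2\bigr).$$

The rows alone show that $\mathrm{OPT}\ge pw^*K^2/2=pw^*/(2\eta^4)$. Therefore $\Phi-\mathrm{OPT}=O(\eta)\,\mathrm{OPT}$. ∎

*Proof of Theorem 3.1.* By Lemmas 3.2 and 3.5, the objective is at most $(1+O(\eta))\,\mathrm{OPT}$. Each change of server is one deletion and one insertion for the one-server schedulers. A length-$w$ request therefore generates one-server requests of total value $O(\eta^{-2}f(w))$. By Lemma 3.3, its amortized cost is $O\bigl(f(w)(\eta^{-12}+\eta^{-7}\log^*R)\bigr)$. Choose $\eta=\Theta(\epsilon)$ small enough. No decision of the scheduler depends on $f$ or $\Delta$. ∎

### 3.3 Lower Bound on the Reallocation Cost

The cascade through the tiers is unavoidable. Insert batches of equal volume, each with shorter jobs than the one before. A new batch must run early, but it cannot stay there for long, because later batches need the space. When it moves, it can go only exponentially further out, so it will have to move again.

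**Theorem 3.6.** *Fix a nondecreasing subadditive $f$, integers $p,\Delta\ge1$, and a ratio $\alpha\ge1$. There is a sequence of insertions on which every scheduler with ratio $\alpha$ pays at least*

$$\bigl(\log^*R-\log^*\alpha-O(1)\bigr)/16$$

*times the allocation cost. This holds even if the scheduler knows $f$ and the sequence in advance. It also holds for randomized schedulers whose guarantees are in expectation.*

*Proof.* Choose $x\le y$ attaining $R$. By (1), every length $w\in[x,y]$ satisfies

$$g(x)/2\le f(w)/w\le2g(x).$$

On these lengths, the ratio of reallocation cost to allocation cost is thus at least a quarter of the ratio of moved volume to inserted volume.

Let $k=\lfloor\log R\rfloor+1$ and $Y=2^{k-1}x$. For $i=1,\dots,k$, insert a batch of $p2^{i-1}$ jobs of length $Y/2^{i-1}$. Every batch has volume $pY$. **Stage** $\tau$ is the schedule just after batch $\tau$ has been inserted. Running the batches in reverse order shows that the optimum at stage $\tau$ is at most

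$$\sum_{d\ge0}p2^{\tau-1-d}(d+1)Y=4pY2^{\tau-1}. \tag{9}$$

Fix an integer $d\ge0$. Put $z=16\alpha2^d$ and $L(d)=\lceil8z\rceil$, and suppose that $d+L(d)\le k/2$. Consider the batches $i\le k-d-L(d)$, of which there are at least $k/2$.

Call a job of batch $i$ **early** if it finishes by time $zY$ at stage $i+d$. By (9), the fraction of the batch that is not early is at most

$$\frac{4\alpha pY2^{i+d-1}}{zY\cdot p2^{i-1}}=\frac14.$$

Let $\varphi_i$ be the fraction of batch $i$ that is early and is not moved between stages $i+d$ and $i+d+L(d)$. These jobs occupy volume $\varphi_ipY$ before time $zY$ at each of $L(d)$ stages. Each of the $k$ stages has room for only $pzY$ volume before that time. Hence

$$L(d)\sum_i\varphi_i\le kz,\qquad\text{so}\qquad\sum_i\varphi_i\le k/8.$$

The fractions that are early and do move therefore sum to at least $\frac34\cdot\frac k2-\frac k8=\frac k4$. In other words, volume at least $kpY/4$ is moved at moments when a job of batch $i$ is between stages $i+d$ and $i+d+L(d)$.

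Now set $d_0=0$ and $d_{t+1}=d_t+L(d_t)$. Let $t^*$ be the largest index with $d_{t^*}\le k/2$. Apply the preceding argument to $d_0,\dots,d_{t^*-1}$. For each batch, the resulting intervals of requests are disjoint, so no move is counted twice. The moved volume is at least $t^*kpY/4$, while the inserted volume is $kpY$. The overhead is therefore at least $t^*/16$.

It remains to estimate $t^*$. Put $c=129\alpha$ and $h_t=2\max(d_t,c)$. Since $d_{t+1}\le c2^{d_t}$ and $2c\le2^c$, we have $h_{t+1}\le2^{h_t}$. Also, $h_0=2c$ and $h_{t^*+1}>k>\log R$. Thus

$$\log^*R\le t^*+\log^*(2c)+2,$$

which gives the stated bound.

The sequence does not depend on the scheduler, and all the inequalities about the schedule are linear in the counted fractions. Taking expectations proves the randomized statement. ∎

## References

[1] M. A. Bender, M. Farach-Colton, S. P. Fekete, J. T. Fineman, and S. Gilbert. Cost-oblivious storage reallocation. *PODS*, 2014. Full version: arXiv:1404.2019.

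[2] M. A. Bender, M. Farach-Colton, S. P. Fekete, J. T. Fineman, and S. Gilbert. Cost-oblivious reallocation for scheduling and planning. *SPAA*, 2015.

[3] M. A. Bender, M. Farach-Colton, S. P. Fekete, J. T. Fineman, and S. Gilbert. Reallocation problems in scheduling. *SPAA*, 2013. arXiv:1305.6555.

[4] M. A. Bender, S. P. Fekete, T. Kamphans, and N. Schweer. Maintaining arrays of contiguous objects. *FCT*, 2009.

[5] J. Bulánek, M. Koucký, and M. Saks. Tight lower bounds for the online labeling problem. *STOC*, 2012.

[6] R. W. Conway, W. L. Maxwell, and L. W. Miller. *Theory of Scheduling*. Addison-Wesley, 1967.

[7] L. Epstein and A. Levin. Robust algorithms for total completion time. *Discrete Optimization* 33, 2019.

[8] M. Farach-Colton, W. Kuszmaul, N. Sheffield, and A. Westover. A nearly quadratic improvement for memory reallocation. *SPAA*, 2024.

[9] A. Fiat and G. J. Woeginger. On-line scheduling on a single machine: minimizing the total completion time. *Acta Informatica* 36, 1999.

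[10] A. Itai, A. G. Konheim, and M. Rodeh. A sparse table implementation of priority queues. *ICALP*, 1981.

[11] C. Jin. Memory reallocation with polylogarithmic overhead. arXiv:2602.15417, 2026.

[12] W. Kuszmaul. Strongly history-independent storage allocation: new upper and lower bounds. *FOCS*, 2023.

[13] P. Sanders, N. Sivadasan, and M. Skutella. Online scheduling with bounded migration. *Mathematics of Operations Research* 34, 2009.

[14] W. E. Smith. Various optimizers for single-stage production. *Naval Research Logistics Quarterly* 3, 1956.
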